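\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\GCR}{\mathrm{GCR}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\GLB}{\mathrm{GLB}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sspan}{span}

\title[Optimal guaranteed lower bounds for eigenvalues]
{Optimal guaranteed lower bounds for eigenvalues of second order elliptic operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

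\begin{document}
\begin{abstract}
This paper determines, to leading order, the best post-processing that turns the eigenvalues of the generalized Crouzeix-Raviart element into guaranteed lower bounds. The new bound holds for bounded measurable coefficients, on every simplicial mesh and in every dimension. For piecewise constant coefficients its relative correction is asymptotically $\gamma_n^2\lambda^2h^4$, where $\gamma_n$ is an interpolation constant on simplices, and examples show that $\gamma_n$ cannot be lowered in any dimension $n$. We prove $\gamma_1^2=1/720$, $1/1833<\gamma_2^2\le1/1620$ and $\gamma_n^2<1/(16(n+1)^3)$. The correction cannot be omitted even for the Laplace operator on a square with arbitrarily fine shape-regular meshes. The term caused by the oscillation of the coefficient is optimal as well, and it disappears after a modification of the element matrices.
\end{abstract}
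\maketitle

\section{Introduction}
Enclosing the eigenvalues of an elliptic operator requires bounds from both sides. The Rayleigh-Ritz method supplies the upper ones. Classical methods for the lower ones, such as the Lehmann-Goerisch method, need some prior knowledge of the spectrum, see \cite{LP}. Finite element bounds without such knowledge were found for the Laplace operator by Liu and Oishi \cite{LO} and by Carstensen and Gedicke \cite{CG}. Liu \cite{Liu} showed that they need no meshsize condition, and Gallistl \cite{Ga} obtained bounds for general coefficients from mixed methods. All of them correct a discrete eigenvalue by a relative amount of order $\lam h^2$. Specially stabilized schemes give direct lower bounds, also of higher order, for the Laplace operator and related problems \cite{CZZ,CEP,CGT,Tr}. They are not the subject of this paper.

Hu, Huang and Lin \cite{HHL} proved that the enriched Crouzeix-Raviart element yields asymptotic lower bounds under a saturation condition. Hu and Ma \cite{HM} extended it to the generalized Crouzeix-Raviart (GCR hereafter) element for operators $-\dv(A\na\,\cdot)$. Their main result \cite[Theorem 4.3]{HM} states that, if $h<\pi/(\eta_1\sqrt{\lam_\ell})$ and $0<\beta<1$, the $\ell$-th discrete eigenvalue $\Lambda$ satisfies
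\begin{equation}\label{HM}
\Lambda\Big/\Big(1+\frac{\Lambda^2C_A^4h^4}{4\pi^2(\beta\pi^2+\Lambda C_A^2h^2)}+\frac{\eta_2^2h^2}{1-\beta}\Big)\le\lam_\ell ,
\end{equation}
where $C_A,\eta_1,\eta_2$ depend on $A$, and $\eta_2=0$ if $A$ is piecewise constant. (The factor $4$ needs a correction, see Remark \ref{factor}.) For the Laplace operator, Carstensen and Stiebert \cite[Section 3]{CS} recently proved the unconditional bound
\begin{equation}\label{CS}
\Lambda\Big/\Big(1+\frac{C_P^2\omega^2\Lambda^2h^4}{1+\omega^2\Lambda h^2}\Big)\le\lam_\ell ,
\end{equation}
with the Poincar\'e constant $C_P$ and the interpolation constant $\omega$ of the element. With the best published values \cite{LS,XXL,JL}, $C_P^2\omega^2$ is about $1/661$ for triangles and $1/447$ for tetrahedra.

The aim of this paper is to decide whether a correction is necessary at all, and to find the smallest one. Let $h$ be the meshsize in the metric of the coefficient and $\delta$ the relative oscillation of $A$ on the elements, see \eqref{delta}. The results are as follows.
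\begin{itemize}
\item The correction is necessary. For the Laplace operator on a square, there are shape-regular meshes with $h\to0$ and $\lam_{1,\GCR}>\lam_1$.
\item A guaranteed lower bound holds for all bounded measurable $A$ and all simplicial meshes. For piecewise constant $A$ it gives
\begin{equation}\label{main}
1-\lam_\ell/\lam_{\ell,\GCR}\le\gamma_n^2t^2+O(t^{5/2}),\qquad t=\lam_\ell h^2,
\end{equation}
with $\gamma_2^2\le1/1620$, $\gamma_3^2<1/2365$ and $\gamma_n^2=O(n^{-3})$. In two and three dimensions it is sharper than \eqref{CS} on every mesh.
\item The constant $\gamma_n^2$ in \eqref{main} is the best possible in every dimension. So is the additional term $\delta^2$ for variable coefficients.
\item With modified element matrices and the same unknowns, the correction is $O(t^2)$ for every bounded measurable $A$, and the bounds converge to the exact eigenvalues. No counterpart of the term $\eta_2^2h^2$ remains.
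\end{itemize}
The analysis rests on a three-term orthogonal decomposition of the broken Sobolev space, on the Jacobi operator of a simplex, and on meshes in which thin simplices separate a few large elements from a very fine surrounding.

The paper is arranged as follows. Section 2 recalls the GCR element. Section 3 disproves the asymptotic lower bound property. Section 4 proves the guaranteed lower bounds and Section 5 their optimality. Section 6 treats the modified element matrices. Section 7 gives a numerical comparison.

\section{Preliminaries}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded Lipschitz polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\av{\cdot}$ for integral means, and $\|q\|_A^2=(Aq,q)$. Gradients act elementwise.

\subsection{Second order elliptic eigenvalue problems}
Let $A\in L^\infty(\Om)^{n\times n}$ be symmetric and uniformly positive definite. The eigenvalues of
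\begin{equation}\label{eigen}
(A\na u,\na v)=\lam(u,v)\quad\text{for any }v\in H^1_0(\Om),\qquad u\in H^1_0(\Om),
\end{equation}
are $0<\lam_1\le\lam_2\le\cdots$, counted with multiplicity.

\subsection{The generalized Crouzeix-Raviart element}
Let $\cT$ be a conforming partition of $\Om$ into simplices. Shape regularity is assumed only where stated. Let $\bar A$ be piecewise constant, symmetric and positive definite. The spaces below do not change if $\bar A|_K$ is multiplied by a positive number. So we may choose $\bar A$ and $0\le\delta<1$ such that
\begin{equation}\label{delta}
\bar A\le A\le\frac{1+\delta}{1-\delta}\bar A,\qquad\text{and we set}\quad
h^2:=\max_{K\in\cT}\max_{x,y\in K}(x-y)^T\bar A^{-1}(x-y).
\end{equation}
If $A$ is piecewise constant, we take $\bar A=A$ and $\delta=0$. Then $h$ is at most the product $C_Ah$ in \eqref{HM}, and it is the usual meshsize if $A=I$.

Let $V_\NC$ consist of the piecewise $H^1$ functions whose jumps have zero mean on all interior faces and whose traces have zero mean on all boundary faces. Its piecewise linear members form $V_\CR$. Define
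\[
Z(K):=\{z\in H^1(K):\av{z}_E=0\text{ for all faces }E\},\quad
W(K):=\{e\in Z(K):\av{e}_K=0\},
\]
and let $W\subset V_\NC$ be the sum of the spaces $W(K)$. Let $M_K$ be the centroid of $K$. By \cite[Lemma 2.1]{HM}, there is $\phi_K\in Z(K)$ with $\av{\phi_K}_K=1$ in the span of $1$ and $(x-M_K)^T\bar A^{-1}(x-M_K)$. Set
\[
V_{\rm B}:=\sspan\{\phi_K:K\in\cT\},\qquad V_\GCR:=V_\CR+V_{\rm B}.
\]
The eigenvalues $\lam_{\ell,\GCR}$, $1\le\ell\le\dim V_\GCR$, are those of \eqref{eigen} with $V_\GCR$ in place of $H_0^1(\Om)$.

For $v\in V_\GCR$, the field $\bar A\na v|_K$ lies in $\RT(K):=\R^n+\R x$, whose members have constant divergence and constant normal components on the faces. Integration by parts shows that $\na W(K)\perp\RT(K)$ and $\na Z(K)\perp\R^n$. Hence
\begin{equation}\label{split}
V_\NC=V_\CR\oplus V_{\rm B}\oplus W\quad\text{is orthogonal for }(\bar A\na\cdot,\na\cdot).
\end{equation}
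The projections $\Pi_\CR$ and $\Pi_\GCR$ onto $V_\CR$ and $V_\GCR$ preserve the face means. Moreover $\Pi_0\Pi_\GCR=\Pi_0$, where $\Pi_0$ is the $L^2$ projection onto piecewise constants.

\subsection{The Jacobi operator of a simplex}
Let $K$ have vertices $a_i$ and barycentric coordinates $\theta_i$, $1\le i\le n+1$. Define
\[
D:=\sum_{i<j}\theta_i\theta_j(a_i-a_j)(a_i-a_j)^T=\sum_i\theta_ia_ia_i^T-xx^T .
\]
For $v\in H^1(K)$, let $v_m$ be its $L^2(K)$-orthogonal component in $P_m(K)\ominus P_{m-1}(K)$. The spectral identity in the next lemma is classical, see \cite{BS}.

\begin{lemma}\label{jacobi}
There holds $D\le\frac{h^2}4\bar A$ and $\dv D=-(n+1)(x-M_K)$ in $K$, and $D\nu=0$ on $\partial K$. For $v,w\in H^1(K)$,
\begin{equation}\label{spectral}
(D\na v,\na w)_K=\sum_{m\ge1}m(m+n)(v_m,w_m)_K .
\end{equation}
\end{lemma}
\begin{proof}
The number $\xi^TD\xi$ is the variance of the values $\xi\cdot a_i$ with weights $\theta_i$. So it is at most $\frac14\max_{i,j}(\xi\cdot(a_i-a_j))^2\le\frac{h^2}4\xi^T\bar A\xi$. On a face, only the edges of that face contribute to $D$, so $D\nu=0$. Let $M_K=0$. Then $a_i\cdot\na\theta_i=n/(n+1)$ and $\sum_ia_i=0$, which gives $\dv D=-(n+1)x$. Thus $-\dv(D\na\,\cdot)$ is symmetric on polynomials, maps $P_m$ into itself, and multiplies the leading part by $(n+1)m+m(m-1)=m(m+n)$. This proves \eqref{spectral} for polynomials, which are dense in $H^1(K)$.
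\end{proof}

\section{Failure of asymptotic lower bounds for eigenvalues}
Under a saturation condition, $\lam_{\ell,\GCR}\le\lam_\ell$ for piecewise constant $A$ and small $h$ \cite[Theorem 3.1]{HM}. This section shows that shape regularity cannot replace that condition. The meshes are not quasi-uniform.

\begin{theorem}\label{counter}
Let $A=I$ and $\Om=\{|x_1|+|x_2|<\pi\}$. There are $c>0$ and a shape-regular sequence of triangulations with $h\to0$ such that $\lam_{1,\GCR}\ge\lam_1+ch^5$.
\end{theorem}
\begin{proof}
Here $\lam_1=1$, $\lam_2=5/2$, and the normalized first eigenfunction $u$ is a multiple of $\cos x_1+\cos x_2$. On an edge with unit tangent $\tau$ and normal $\nu$,
\begin{equation}\label{mixed}
|\partial_\tau\partial_\nu u|\lesssim|x_1-x_2|\,|\tau_1\tau_2| .
\end{equation}
Let $H=2^{-k}\pi$ be small, let $N$ be a large integer and let $\eps>0$. The constants hidden in $\lesssim$ do not depend on $H$, $N$, $\eps$. Define
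\[
K_j:=\{jH\le x_1\le x_2\le(j+1)H\},\qquad j\in4\mathbb Z,\quad 1/2\le jH\le1 .
\]
By \eqref{mixed}, $\partial_\nu u$ is constant on each side of $K_j$.

\emph{The mesh.} Cut the squares of the grid $(H/N)\mathbb Z^2$ along both diagonals. This triangulates $\Om$ and each $K_j$. Refine all triangles outside the strip $|x_1-x_2|\le2H$ by newest vertex bisection until their diameters are at most $H^3/N$. The conforming closure reaches only a distance $\lesssim H/N$ from them \cite{St}, so for large $N$ it does not affect the triangles touching $K_j$.

Parametrize each side of $K_j$ by $s\in[0,1]$, and move the vertices on it outwards by $\eps Hs(1-s)$. If $\eps N$ is small, the triangles outside $K_j$ keep their shapes up to a fixed factor. Delete the triangles inside $K_j$. The hole consists of $K_j$, which becomes one element, and of three thin convex polygons. Cut each polygon into a fan of triangles from one of its ends. The smallest angle of this mesh is bounded below in terms of $N$ and $\eps$, and $h=\sqrt2H$.

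\emph{The two errors.} For $y\in V_\NC$, integration by parts gives
\[
\mathcal E(y):=(\na u,\na y)-(u,y)=\sum_{K\in\cT}\sum_{E\subset\partial K}\int_E(\partial_\nu u-\av{\partial_\nu u}_E)(y-\av y_E)\,ds .
\]
Let $h_K$ be the diameter of $K$. Affine scaling shows that $\|y-\av y_E\|_{L^1(E)}\lesssim|E|h_K|K|^{-1/2}\|\na y\|_K$ on any triangle. Hence
\[
|\mathcal E(y)|\le\zeta\|\na y\|,\qquad\zeta^2\lesssim\sum_{K\in\cT}m_K^2h_K^6/|K|,\qquad m_K:=\max_{\partial K}|\partial_\tau\partial_\nu u| .
\]
We have $m_{K_j}=0$. There are $\lesssim N/H$ fan triangles, each with $|K|\gtrsim\eps H^2N^{-3}$ and, by \eqref{mixed}, $m_K\lesssim\eps H$. The other triangles satisfy $h_K^2\lesssim|K|$. Those meeting the strip have $m_K\lesssim H$, $h_K\lesssim H/N$ and total area $\lesssim H$. The rest have $h_K\le H^3/N$. Altogether
\[
\zeta^2\lesssim(\eps N^4+N^{-2})H^5 .
\]
On the other hand, $\partial_1u$ is a multiple of $\sin x_1$, so its $L^2(K_j)$ distance from linear functions is $\gtrsim H^3$. There are $\gtrsim1/H$ triangles $K_j$. Therefore
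\[
d^2:=\min_{w\in V_\GCR}\|\na(u-w)\|^2\gtrsim H^5 .
\]
Fix first $N$ and then $\eps$ such that $\zeta\le d/8$ for all small $H$.

\emph{Conclusion.} Let $y\in V_\NC$ with $(y,u)=0$, and let $\varphi\in H^2(\Om)\cap H^1_0(\Om)$ solve $-\Delta\varphi=y$. Then $\|\na\varphi\|^2\le\frac25\|y\|^2$. The usual consistency estimate on shape-regular meshes gives $\|y\|^2\le(\na\varphi,\na y)+C(N,\eps)h\|y\|\|\na y\|$. So $\|y\|^2\le\frac12\|\na y\|^2$ for small $H$.

Write $w\in V_\GCR$ as $w=\alpha u+y$ with $(y,u)=0$. Then $|\alpha|d\le\|\na y\|$, and
\[
\|\na w\|^2-\|w\|^2=2\alpha\mathcal E(y)+\|\na y\|^2-\|y\|^2\ge\tfrac14\|\na y\|^2,\qquad
\|w\|^2\le(d^{-2}+\tfrac12)\|\na y\|^2 .
\]
Hence $\lam_{1,\GCR}-1\gtrsim H^5$, which completes the proof.
\end{proof}

\section{Guaranteed lower bounds for eigenvalues}
We first introduce three constants. Let $\kappa_n$, $\omega_n$, $\gamma_n$ be the smallest numbers such that, on every $n$-simplex $K$ of diameter $h_K$,
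\begin{align}
\|z\|_K&\le\kappa_nh_K\|\na z\|_K&&\text{for any }z\in Z(K),\label{kappa}\\
\|e\|_K&\le\omega_nh_K\|\na e\|_K&&\text{for any }e\in W(K),\label{omega}\\
|(p,e)_K|&\le\gamma_nh_K^2\|\na p\|_K\|\na e\|_K&&\text{for any }p\in P_1(K),\ e\in W(K).\label{gamma}
\end{align}
By the change of variables $x\mapsto\bar A^{-1/2}x$, these inequalities hold on $\cT$ with $h$ and $\|\na\cdot\|_{\bar A}$ on the right-hand sides.

It is known that $\kappa_2\le0.1893$ \cite{Liu}, $\omega_2\le0.1490$ \cite{XXL}, and $\kappa_3\le0.1598$, $\omega_3\le0.1485$ \cite{JL}. In any dimension, Lemma \ref{jacobi} and the estimate $|K|\av z_K^2\le h_K^2\|\na z\|_K^2/(2n(n+1)(n+2))$ for $z\in Z(K)$ from \cite[Lemma 6.4]{HM} give
\[
\omega_n^2\le\frac1{4(n+1)},\qquad\kappa_n^2\le\frac1{4(n+1)}+\frac1{2n(n+1)(n+2)} .
\]
The new constant $\gamma_n$ is estimated in Lemma \ref{gammabound}. Given $\kappa\ge\kappa_n$, $\omega\ge\omega_n$ and $\gamma\ge\gamma_n$, define
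\[
\rho_0:=\sqrt{\gamma^2+\kappa^4/4},\qquad
\rho(t):=\begin{cases}\rho_0&\text{if }\delta>0,\\ \min\{\rho_0,\ \gamma+\frac12\kappa^3\sqrt t\}&\text{if }\delta=0.\end{cases}
\]

\begin{theorem}\label{glb}
Let $1\le\ell\le\dim V_\GCR$ and $\Lambda=\lam_{\ell,\GCR}$. The equation
\begin{equation}\label{root}
(1-\lam/\Lambda)(1-\omega^2t)=(\delta+\rho(t)\,t)^2,\qquad t=\lam h^2,
\end{equation}
has exactly one solution $\lam=\GLB_\ell$ with $0<\lam<\min\{\Lambda,(\omega h)^{-2}\}$, and
\[
\GLB_\ell\le\lam_\ell .
\]
In particular, if $t=\lam_\ell h^2<\omega^{-2}$, then
\begin{equation}\label{relative}
1-\frac{\lam_\ell}{\lam_{\ell,\GCR}}\le\frac{(\delta+\rho(t)\,t)^2}{1-\omega^2t}.
\end{equation}
\end{theorem}
\begin{proof}
On the stated interval, the left-hand side of \eqref{root} decreases from $1$ to $0$, and the right-hand side increases from $\delta^2<1$. This proves the first claim, and shows that \eqref{relative} follows from $\GLB_\ell\le\lam_\ell$.

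As in \cite{Liu}, we work in a space that contains both the exact and the discrete one. The space $V_\NC$ is a Hilbert space for $\|\na\cdot\|_A$ and is compactly embedded in $L^2(\Om)$. Let $\lam$ be the $\ell$-th eigenvalue of \eqref{eigen} posed on $V_\NC$, and $t=\lam h^2$. Since $H^1_0(\Om)\subset V_\NC$, we have $\lam\le\lam_\ell$. So it suffices to prove $\lam\ge\GLB_\ell$, and we may assume $\lam<\min\{\Lambda,(\omega h)^{-2}\}$.

In the span of the first $\ell$ eigenfunctions on $V_\NC$, choose $v\ne0$ such that $w:=\Pi_\GCR v$ is orthogonal to the first $\ell-1$ discrete eigenfunctions. Decompose $v=p+b+e$ according to \eqref{split}, so that $w=p+b$. Set $X:=\|\na w\|_A$ and $Y:=\|\na e\|_A$. Then
\begin{equation}\label{three}
\|\na v\|_A^2\le\lam\|v\|^2,\qquad\|w\|^2\le X^2/\Lambda,\qquad\|e\|^2\le\omega^2h^2Y^2 .
\end{equation}

For the cross term in the energy we use Wielandt's inequality
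\begin{equation}\label{wielandt}
|(A\na w,\na e)|\le\delta XY .
\end{equation}
To see it, rescale $w$ and $e$ so that $X=Y=1$, and let $c$ be the left-hand side. Since $\|\na(w+e)\|_{\bar A}=\|\na(w-e)\|_{\bar A}$, \eqref{delta} gives $2+2c\le\frac{1+\delta}{1-\delta}(2-2c)$, that is, $c\le\delta$.

Next we estimate the cross term in the mass. If $b$ and $e$ are rescaled to unit $\bar A$-energy, then \eqref{kappa} and \eqref{split} give $4|(b,e)|\le\max_\pm\|b\pm e\|^2\le2\kappa^2h^2$. Together with \eqref{gamma}, this yields
\begin{equation}\label{cross0}
|(w,e)|\le h^2\big(\gamma\|\na p\|_{\bar A}+\tfrac12\kappa^2\|\na b\|_{\bar A}\big)Y,\qquad\|\na p\|_{\bar A}^2+\|\na b\|_{\bar A}^2\le X^2 .
\end{equation}
Hence $|(w,e)|\le\rho_0h^2XY$.

Now let $\delta=0$ and $\kappa^2t<1$. Expanding $v$ in eigenfunctions, we find $f\in L^2(\Om)$ with $(A\na v,\na y)=(f,y)$ for any $y\in V_\NC$ and $\|f\|^2\le\lam\|\na v\|_A^2$. Take $y=b+e$ and use \eqref{split} and \eqref{kappa}. This gives
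\[
\|\na b\|_A^2+Y^2\le\kappa^2t\,(X^2+Y^2),\qquad\text{so}\quad\|\na b\|_A^2\le\kappa^2tX^2 .
\]
We insert this into \eqref{cross0}. Since $\rho(t)=\rho_0$ for $\kappa^2t\ge1$, we obtain in all cases
\begin{equation}\label{cross}
|(w,e)|\le\rho(t)h^2XY .
\end{equation}

Expanding the first inequality of \eqref{three} and using the other two, \eqref{wielandt} and \eqref{cross} leads to
\[
(1-\lam/\Lambda)X^2-2(\delta+\rho(t)t)XY+(1-\omega^2t)Y^2\le0,\qquad(X,Y)\ne(0,0).
\]
The diagonal coefficients are positive, so the determinant of this form is not positive. Thus at $\lam$ the left-hand side of \eqref{root} does not exceed the right-hand side, and $\lam\ge\GLB_\ell$.
\end{proof}

For $\delta=0$ and $\gamma=\gamma_n$, \eqref{relative} gives \eqref{main}. We now make $\gamma_n$ explicit.

\begin{lemma}\label{gammabound}
There holds $\gamma_1^2=\frac1{720}$, $\frac{11}{20160}\le\gamma_2^2\le\frac1{1620}$, and, for any $n$,
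\[
\gamma_n^2\le\frac{(n+2)^2}{8(n+1)^2(n+3)(n+4)(2n+5)}<\frac1{16(n+1)^3}.
\]
\end{lemma}
\begin{proof}
Let $N=n+1$, $h_K=1$, $M_K=0$ and $p=\xi\cdot x$ with $|\xi|=1$. Any $e\in W(K)$ has $\av{\na e}=0$, so Lemma \ref{jacobi} gives $N(p,e)_K=(D\xi-\av{D\xi},\na e)_K$. Hence
\[
\gamma_n^2\le N^{-2}\sup_{K,\xi}V,\qquad V:=\av{|D\xi|^2}-|\av{D\xi}|^2 .
\]
Put $s_i=\xi\cdot a_i$ and $y_{ij}=(s_i-s_j)(a_i-a_j)$, so that $D\xi=\sum_{i<j}\theta_i\theta_jy_{ij}$. Define
\[
m=\sum_is_ia_i,\quad S=\sum_is_i^2,\quad T=\sum_i|a_i|^2,\quad U=\sum_is_i^2|a_i|^2,\quad Y=\sum_{i<j}|y_{ij}|^2 .
\]
Since $\sum_ia_i=0$, we have
\[
\sum_{i<j}y_{ij}=Nm,\qquad\sum_jy_{ij}=Ns_ia_i+m,\qquad Y=NU+ST+2|m|^2 .
\]
Let $N_4=N(N+1)(N+2)(N+3)$. For $i<j$ and $k<l$, the number $N_4\av{\theta_i\theta_j\theta_k\theta_l}$ equals $1$, $2$ or $4$ when the two pairs share $0$, $1$ or $2$ indices. Therefore
\begin{align*}
N_4\av{|D\xi|^2}&=\Big|\sum_{i<j}y_{ij}\Big|^2+\sum_i\Big|\sum_jy_{ij}\Big|^2+Y\\
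&=(N+1)Y-NST+N(N+1)|m|^2 .
\end{align*}
Also $\av{D\xi}=m/(N+1)$. Thus
\begin{equation}\label{variance}
N_4V=(N+1)Y-NST-\frac{N(3N+5)}{N+1}|m|^2 .
\end{equation}
All edges have length at most one, so $Y\le\sum_{i<j}(s_i-s_j)^2=NS$. Moreover $T\ge S$ and $|m|\ge\xi\cdot m=S$. It follows that
\[
N_4V\le N(N+1)S-\frac{N(4N+6)}{N+1}S^2\le\frac{N(N+1)^3}{8(2N+3)},
\]
which is the general bound.

Let $n=2$. Three numbers with sum zero satisfy $2\sum r_i^4=(\sum r_i^2)^2$, and polarization gives $6U=ST+2|m|^2$. So $ST=\frac23Y-2|m|^2$, and \eqref{variance} becomes
\[
360V=2Y-\tfrac92|m|^2\le6S-\tfrac92S^2\le2 .
\]
This proves $\gamma_2^2\le1/1620$.

For the lower bound, let the vertices be the cube roots of unity, so that $h_K^2=3$. With $z=x_1+ix_2$, take $p=x_1$ and $e=\operatorname{Re}g$, where $g=z|z|^2-\frac23\bar z^2-\frac12z$. The function $g$ commutes with the rotation by $2\pi/3$ and has zero mean on the side $x_1=-1/2$. Hence $e\in W(K)$. From $\av{|z|^2}=1/4$ and $\av{z^3}=\av{|z|^4}=1/10$ we get $\av{pe}=-11/240$ and $\av{|\na e|^2}=77/180$. So $\gamma_2^2\ge11/20160$.

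For $n=1$ we have $D=\frac14-x^2$ and $V=1/180$. Equality in \eqref{gamma} holds for $e=x/12-x^3/3$.
\end{proof}

\begin{remark}\label{compare}
For $n=2,3$ and $A=I$, with the constants quoted above, $\GLB_\ell$ is larger than \eqref{CS} on every mesh. Indeed, let $\lam$ be the left-hand side of \eqref{CS}, $t=\lam h^2$ and $s=\Lambda h^2$. Then
\[
\frac{(1-\lam/\Lambda)(1-\omega^2t)}{t^2}=C_P^2\omega^2\,\frac{1+\omega^2(C_P^2-\omega^2)s^2}{(1+\omega^2s)^2}\ge\omega^2(C_P^2-\omega^2).
\]
For $n=2$ and $C_P=1/j_{1,1}$ this exceeds $1/982$, while $\rho_0^2<1/1065$. For $n=3$ and $C_P=1/\pi$ it exceeds $1/573$, while $\rho_0^2<1/1700$. On very coarse meshes one should also take the maximum with Liu's bound $\Lambda/(1+\omega^2\Lambda h^2)$ from \cite{Liu}.
\end{remark}

\begin{remark}\label{factor}
The last step in the proof of \eqref{HM} in the arXiv version of \cite{HM} drops the factor $2$ in front of $(v-\Pi_\GCR v,v)$. Restoring it replaces $4$ by $1$, which agrees with \eqref{CS} for $\omega=C_P=1/\pi$.

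The factor $4$ cannot be kept. For $n=1$, take $J$ elements of length $1$ with $A=1$, separated by elements of length $1/9$ with $A=M\ge1$, and let $\ell=J-1$. Let $k\in(0,\pi)$ solve $k\tan(k/2)=18$, so $k^2<8.01$. Consider the functions in $H^1_0(\Om)$ that are constant on the short elements and satisfy $-v''=k^2v$ on the long ones. On a long element with end values $p,q$, we have $\int(v'^2-k^2v^2)\le k\cot(k/2)(p^2+q^2)$. Summation gives $\lam_\ell\le k^2$.

As $M\to\infty$, the discrete problem reduces to the $2J-1$ dimensional space of functions that are constant on the short elements. In it, the $J$ bubbles have Rayleigh quotient $10$. The piecewise linear function with alternating values $\pm1$ has a quotient tending to $9$ as $J\to\infty$, and it is orthogonal to all but two bubbles. By the max-min principle, $\Lambda\ge8.999$ for large $J$ and $M$. The left-hand side of \eqref{HM} with $\beta$ near $1$ then exceeds $8.1>\lam_\ell$.

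Even so, $\gamma_n^2$ is smaller than the leading constants printed in \cite{HM}, namely $1/(4\pi^4)\approx1/390$ and, for $n=2$, $1/(4j_{1,1}^4)\approx1/862$.
\end{remark}

\section{Optimality of the guaranteed lower bounds}
This section shows that neither $\delta^2$ nor $\gamma_n^2t^2$ can be reduced in \eqref{relative}.

\begin{theorem}\label{sharp}
Let $n\ge1$ and $t_0>0$.
\begin{enumerate}
\item For any $c<\gamma_n^2$ there are a cube $\Om$, a mesh and a piecewise constant $A$ such that $t=\lam_1h^2<t_0$ and $1-\lam_1/\lam_{1,\GCR}>ct^2$.
\item For any $0<\delta<1$ and $c<\delta^2$ there are a cube, a mesh and $A$, $\bar A$ satisfying \eqref{delta} such that $\lam_1h^2<t_0$ and $1-\lam_1/\lam_{1,\GCR}>c$.
\end{enumerate}
\end{theorem}

For the first part we may assume $c>0$. Let $\xi=(1,0,\dots,0)^T$. By the definition of $\gamma_n$, after a rotation there is a simplex $K_*\ni0$ of diameter one with
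\begin{equation}\label{Gamma}
\Gamma:=\sup_{0\ne e\in W(K_*)}\frac{(x_1,e)_{K_*}^2}{|K_*|\,\|\na e\|_{K_*}^2}>c .
\end{equation}
Simplices of this shape need not tile space. The next lemma nevertheless places almost all the energy of a linear potential in copies of $K_*$.

\begin{lemma}\label{medium}
For any $0<\beta<1$ there are a box $G=(0,L)\times(-R,R)^{n-1}$, disjoint closed translates $K_j\subset G$ of $\pm K_*$, and a symmetric positive definite $A_0$, piecewise constant on some triangulation of $G$, such that
\begin{enumerate}
\item $A_0=I$ in a neighborhood of each $K_j$;
\item $\dv(A_0\xi)=0$ in $G$, and $A_0\xi\cdot\nu=0$ on the lateral faces of $G$;
\item $\sum_j|K_j|\ge\beta\int_GA_0\xi\cdot\xi\,dx$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\le2$, tile $\R^n$ by slightly dilated translates of $\pm K_*$, put one $K_j$ in the interior of each tile contained in a large box $G$, and take $A_0=I$.

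Let $n\ge3$ and write $x=(x_1,y)$. Choose a smooth $0\le\chi\le1$, supported in $|x|<2$ and equal to $1$ near $K_*$, with $\int\chi<\beta^{-1/2}|K_*|$. Fix an integer $L$ with $L-4\ge\beta^{1/2}L$. Given an integer $m$, let $K_j$ and $\chi_j$ be the translates of $K_*$ and $\chi$ by $(j/m,y_j)$ for $2m\le j\le(L-2)m$. Choose the $y_j$ and then $R$ such that the supports lie in $G$ and have disjoint projections on the $y$-space. By uniform convergence of Riemann sums, for large $m$,
\[
S(x_1):=\sum_j\int\chi_j(x_1,y)\,dy<\Phi:=m\beta^{-1/2}|K_*|\quad\text{on }[0,L].
\]
Let $\chi_0(y)\ge0$ be smooth with integral one and compactly supported in $(-R,R)^{n-1}$ away from these projections. For small $\alpha>0$, set
\[
\sigma_1:=\alpha+(1-\alpha)\sum_j\chi_j+\big(\Phi-\alpha(2R)^{n-1}-(1-\alpha)S\big)\chi_0 .
\]
Then $\sigma_1\ge\alpha$, $\sigma_1=1$ near each $K_j$, and $\int\sigma_1\,dy=\Phi$ on every slice. So $\partial_1\sigma_1$ has zero integral on every slice, and it vanishes near the $K_j$ and near the lateral faces.

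Let $K_j^+$ be closed simplices slightly larger than $K_j$, near which $\chi_j=1$. For $s\in[0,L]$, let $U_s$ be the cube $(-R,R)^{n-1}$ minus the sections of the $K_j^+$ at $x_1=s$. It is connected, because $n-1\ge2$ and the sections are disjoint, compact and convex. For $x_1$ near $s$, the set $U_s$ misses the sections of the $K_j$ at $x_1$, and $\partial_1\sigma_1(x_1,\cdot)$ is supported in a fixed compact subset of $U_s$. By the Poincar\'e lemma with compact supports, $\dv_y\sigma'=-\partial_1\sigma_1$ has a solution that is smooth in $(x_1,y)$ and supported in a fixed compact subset of $U_s$. A partition of unity in $x_1$ glues these solutions. The smooth field $\sigma=(\sigma_1,\sigma')$ is divergence free, equals $\xi$ near the $K_j$, and is tangential to the lateral faces.

Let $\sigma_0$ be the lowest order Raviart-Thomas interpolant of $\sigma$ on a fine shape-regular mesh. It is piecewise constant, has the three properties just listed, and satisfies $\sigma_0\cdot\xi>0$ and $\int_G\sigma_0\cdot\xi=\Phi L$. The matrix
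\[
A_0:=\frac{\sigma_0\sigma_0^T}{\sigma_0\cdot\xi}+I-\xi\xi^T
\]
is positive definite, $A_0\xi=\sigma_0$, and $A_0=I$ where $\sigma_0=\xi$. Finally $\sum_j|K_j|\ge m(L-4)|K_*|\ge\beta\Phi L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Fix $\beta<1$ with $\beta\Gamma>c$ and apply Lemma \ref{medium}. Let $Q=(-R,R)^n$. The collar $\cC=(0,L)\times\partial Q$ consists of $2n$ copies of $G$ glued along their lateral faces. We use the data of the lemma on each copy, and let $K_j$ run through the simplices of all copies. Put $u_0=x_1$ and $\mathcal I=\|\na u_0\|_{A_0}^2$, so that $\sum_j|K_j|\ge\beta\mathcal I$. In Steps 1 and 2, the spaces of Section 2 are formed on $\cC$ with $\bar A=A_0$ and with boundary $\{x_1=0\}\cup\{x_1=L\}$.

\emph{Step 1. The mesh on $\cC$.} Let $\eta>0$ be small, and let $K_j^\eta$ be $K_j$ dilated by $1+\eta$ about its centroid. Triangulate the complement of the $K_j^\eta$ so that $A_0$ is constant on each element and all diameters in the metric $A_0^{-1}$ are at most $\eta$. Take each $K_j$ as an element. The shell between $K_j$ and $K_j^\eta$ is a complex of frusta, one for each proper subsimplex of $K_j$. Triangulate them in the order of increasing dimension, by coning their boundaries from an interior point. The resulting mesh is conforming, and all diameters are at most $1+\eta$. By Lemma \ref{medium}(2),
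\begin{equation}\label{patch}
(A_0\na u_0,\na y)=0\quad\text{for any }y\in V_\NC .
\end{equation}

\emph{Step 2. A perturbation of the coefficient.} Let $r+z\in V_\NC$ represent the functional $(u_0,\cdot)$ in the product $(A_0\na\cdot,\na\cdot)$, with $r\in V_\CR$ and $z=z_{\rm B}+z_W\in V_{\rm B}\oplus W$. The function $z$ is determined elementwise. By \eqref{Gamma}, $\|\na z_W\|_{K_j}^2=\Gamma|K_j|$. Since $z|_{K_j}$ does not depend on $\eta$, there is $\psi\in H^1_0(\cC)$, independent of $\eta$, with $\psi=z$ on each $K_j$. Choose a piecewise constant symmetric $A_1$ with $A_1\xi=A_0\na(r-\Pi_\CR\psi)$. Then, for any $y\in V_\NC$,
\[
F(y):=(u_0,y)-(A_1\na u_0,\na y)=(A_0\na(\Pi_\CR\psi+z),\na y).
\]
By \eqref{split}, the norm $\|F\|_*$ of $F$ on $V_\GCR$ satisfies $\|F\|_*^2=\|\na(\Pi_\CR\psi+z_{\rm B})\|_{A_0}^2$, and
\[
\Delta:=2F(\psi)-\|\na\psi\|_{A_0}^2-\|F\|_*^2=\|\na z_W\|_{A_0}^2-\|\na(z-\psi+\Pi_\CR\psi)\|_{A_0}^2 .
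\]
The function in the last norm vanishes on each $K_j$. Outside the $K_j$, its energy tends to zero with $\eta$. Indeed, the shells have volume $O(\eta)$, the other elements have diameter at most $\eta$, we have $\na(\psi-\Pi_\CR\psi)=(1-\Pi_0)\na\psi$, and by \eqref{kappa} the energy norm of $z$ on an element is at most $\kappa_n\|u_0\|_K$ times its diameter. So we can fix $\eta$ such that
\begin{equation}\label{Delta}
\Delta/\mathcal I>c(1+\eta)^4 .
\end{equation}

\emph{Step 3. Transfer to a cube.} For $\tau>0$, map each vertex $(x_1,y)$ of $\cC$ to $(1+\tau(L-x_1)/R)\,y\in\R^n$, and extend affinely on each element to a map $\Psi$. On a copy of $G$, after the normal coordinate is divided by $\tau$, this is an $O(\tau)$ perturbation of an isometry. It maps each face of $G$ into the corresponding face of a frustum over $\partial Q$. Hence, for small $\tau$, $\Psi$ is a homeomorphism of $\cC$ onto $\Om\setminus\overline Q$, where $\Om=(-R-\tau L,R+\tau L)^n$, and its Jacobian is $\varrho=\tau+O(\tau^2)$. Complete the mesh by coning $\partial Q$ from the origin. Set
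\[
\lam_0:=\frac{\mathcal I}{|Q|L^2},\qquad\eps:=\lam_0\tau,\qquad A_\eps:=A_0+\eps A_1 .
\]
Define $A:=\varrho^{-1}\Psi'A_\eps\Psi'^T$ on $\Psi(\cC)$ and $A:=MI$ on $Q$. Under $\Psi$, the energy and the mass outside $Q$ become $\|\na v\|_{A_\eps}^2$ and $\int_\cC\varrho v^2$, and the GCR shape functions become those of $A_\eps$. For large $M$,
\begin{equation}\label{hsize}
h^2\le(1+\eta)^2\tau+O(\tau^2).
\end{equation}

\emph{Step 4. The two eigenvalues.} As $M\to\infty$, $\lam_{1,\GCR}$ tends to the minimum $\Lambda$ of the Rayleigh quotient over the discrete functions that are constant on $Q$. On $\cC$, such a function is $\alpha u_0+y$, where $y$ belongs to the GCR space $V_\eps$ of $A_\eps$ on $\cC$. Its value on $Q$ is $\alpha L$. By \eqref{patch}, its energy and mass are
\[
(1+O(\eps))\big(\alpha^2\mathcal I+\|\na y\|_{A_0}^2\big)\quad\text{and}\quad\alpha^2|Q|L^2+O(\eps)\big(\alpha^2+\|\na y\|_{A_0}^2\big).
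\]
So $\Lambda=\lam_0+O(\eps)$, and for small $\eps$ there is a minimizer with $\alpha=1$. For $y\in V_\NC$ on $\cC$, define
\[
q(y):=\|\na(u_0+y)\|_{A_\eps}^2-\Lambda\Big(|Q|L^2+\int_\cC\varrho(u_0+y)^2\Big).
\]
Then $\min_{V_\eps}q=0$. By \eqref{patch} and $\Lambda\varrho=\eps+O(\eps^2)$,
\[
q(y)=q(0)-2\eps F(y)+\|\na y\|_{A_0}^2+O\big(\eps^2\|\na y\|_{A_0}+\eps\|\na y\|_{A_0}^2\big).
\]
The finite dimensional spaces $V_\eps$ converge to $V_0$, so minimization gives $q(0)=\eps^2\|F\|_*^2+o(\eps^2)$. Consequently $q(\eps\psi)=-\eps^2\Delta+o(\eps^2)$.

The function $u_0+\eps\psi$, extended by $L$ on $Q$, lies in $H^1_0(\Om)$ and has mass $|Q|L^2+O(\eps)$. Its Rayleigh quotient does not depend on $M$. Therefore, uniformly in $M$,
\[
1-\lam_1/\Lambda\ge\eps^2\Delta/\mathcal I+o(\eps^2).
\]
By \eqref{hsize}, $t=\lam_1h^2\le(1+\eta)^2\eps+O(\eps^2)$ for large $M$. In view of \eqref{Delta}, the claim follows by taking $\eps$ small and then $M$ large.

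(2) Let $\Om=(0,1)^n$, $\bar A=(1-\delta)I$ and $A=\operatorname{diag}(a(kx_1),\dots,a(kx_n))$. Here $a$ is $1$-periodic and takes the values $1\pm\delta$ on two half periods. Its harmonic mean is $1-\delta^2$. By separation of variables and one dimensional homogenization, $\lam_1\to(1-\delta^2)n\pi^2$ as $k\to\infty$. On the other hand, $A$ tends weakly to $I$. So on a fixed mesh $\lam_{1,\GCR}$ tends to the discrete Laplace eigenvalue, which is arbitrarily close to $n\pi^2$ if the mesh is uniform and fine. This completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{sharp} concerns the leading order, the meshsize \eqref{delta}, and the whole class of coefficients and meshes in Theorem \ref{glb}. We have no closed form of $\gamma_n$ for $n\ge2$. For the Laplace operator alone, Theorem \ref{counter} shows that a correction is needed, but we do not determine its best constant.
\end{remark}

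\section{Guaranteed lower bounds for rough coefficients}
If $A$ jumps inside the elements, $\delta$ does not tend to zero, and by Theorem \ref{sharp}(2) no post-processing can avoid the loss $\delta^2$. We therefore change the element matrices.

For $v\in V_\NC$, define $Pv|_K\in A^{-1}\RT(K)$ by
\[
(Pv,\tau)_K=(\na v,\tau)_K\quad\text{for any }\tau\in\RT(K).
\]
Thus $Pv$ is an $A$-orthogonal projection of $\na v$, and $Pv=P\Pi_\GCR v$. For $q\in L^2(\Om)^n$, put $\bar q|_K=\av D_K^{-1}\av{Dq}_K$ and
\[
B(q):=\sum_{K\in\cT}\Big(\|\bar q\cdot(x-M_K)\|_K^2+\frac{(D(q-\bar q),q-\bar q)_K}{2(n+2)}\Big).
\]
Let $\tilde\lam_\ell$ be the $\ell$-th eigenvalue on $V_\GCR$ for the stiffness and mass forms
\[
\tilde a(v):=\|Pv\|_A^2,\qquad\tilde b(v):=\|\Pi_0v\|^2+B(Pv).
\]
The form $\tilde a$ is the stiffness form of the hybridized Raviart-Thomas method \cite{AB}, and the mass $\|\Pi_0v\|^2$ alone would give the eigenvalues used in \cite{Ga}. Both matrices are assembled from element integrals of polynomials times the entries of $A^{-1}$ and their pairwise products.

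\begin{lemma}\label{B}
Let $\mu=4(n+1)/h^2$. For any $q\in L^2(\Om)^n$ and $v\in V_\NC$,
\[
0\le B(q)\le\|q\|_A^2/\mu,\qquad\|v-\Pi_0v\|^2\le B(\na v).
\]
The forms $\tilde a$ and $\tilde b$ are positive definite on $V_\GCR$. If $A=\bar A$, then $\tilde\lam_\ell=\lam_{\ell,\GCR}$.
\end{lemma}
\begin{proof}
By \eqref{spectral}, $(n+1)\|\bar q\cdot(x-M_K)\|_K^2=(D\bar q,\bar q)_K$. Since $q-\bar q$ is $D$-orthogonal to $\bar q$, we get $(n+1)B(q)\le(Dq,q)\le\frac{h^2}4\|q\|_A^2$.

For $q=\na v$, \eqref{spectral} gives $\bar q=\na v_1$. So the contribution of $K$ to $B(\na v)$ is $\|v_1\|_K^2+\sum_{m\ge2}\frac{m(m+n)}{2(n+2)}\|v_m\|_K^2$. This is at least $\|v-\Pi_0v\|_K^2$, with equality for quadratic $v$.

For $v\in V_\GCR$, the choice $\tau=\bar A\na v$ shows that $\|\na v\|_{\bar A}\le\|Pv\|_A$. Moreover, $B(q)=0$ only for $q=0$. This proves the definiteness. Finally $Pv=\na v$ on $V_\GCR$ if $A=\bar A$.
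\end{proof}

\begin{theorem}\label{rough}
Let $1\le\ell\le\dim V_\GCR$ and $s=\tilde\lam_\ell/\mu$. For any bounded measurable $A$ and any mesh,
\begin{equation}\label{roughbound}
\lam_\ell\ge\mu\Big(1-\big(s+\sqrt{s^2-s+1}\big)^{-2}\Big)=\tilde\lam_\ell\Big(1-\frac{\tilde\lam_\ell^2h^4}{64(n+1)^2}+O(s^3)\Big).
\end{equation}
If $\bar A\le A$ is a fixed multiple of $I$, this bound converges to $\lam_\ell$ on shape-regular meshes with $h\to0$.
\end{theorem}
\begin{proof}
We may assume $\lam:=\lam_\ell<\mu$. Let $r=\sqrt{1-\lam/\mu}$. Let the operator $C$ represent the form $\|q\|_A^2-\lam B(q)$ in the product $(\cdot,\cdot)_A=(A\cdot,\cdot)$. Then $r^2\le C\le1$, and hence $r^2C^{-1}\le1+r^2-C$. For $q=\na v$ and $p=Pv$ we have $(q,p)_A=\|p\|_A^2$, so
\[
(Cq,q)_A\ge2r(q,p)_A-r^2(C^{-1}p,p)_A\ge(Cp,p)_A-(1-r)^2\|p\|_A^2 .
\]
This is a form of the inequality of Shisha and Mond \cite{SM}.

In the span of the first $\ell$ exact eigenfunctions, choose $v\ne0$ such that $w=\Pi_\GCR v$ is $\tilde a$-orthogonal to the first $\ell-1$ discrete ones. By Lemma \ref{B},
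\begin{align*}
0\ge\|\na v\|_A^2-\lam\|v\|^2&\ge(Cq,q)_A-\lam\|\Pi_0w\|^2\\
&\ge(2r-r^2)\tilde a(w)-\lam\tilde b(w)\ge(2r-r^2-\lam/\tilde\lam_\ell)\,\tilde a(w).
\end{align*}
The first line excludes $w=0$. Thus $1-r^2\ge s(2r-r^2)$. Since $1/r>1$, this means $1/r\ge s+\sqrt{s^2-s+1}$, which is \eqref{roughbound}.

Now let $h\to0$. By \eqref{roughbound}, $\tilde\lam_\ell$ stays bounded. The first $\ell$ discrete eigenfunctions, taken $\tilde b$-orthonormal, then have bounded broken gradients, and their jumps have zero mean. By the discrete Rellich theorem \cite[Theorem 5.6]{DE}, along a subsequence each of them, say $v$, converges in $L^2$ to some $v_*$, and $Pv$ converges weakly to some $g$.

Let $\tau_h$ be the Raviart-Thomas interpolant of a smooth field $\tau$ on $\R^n$. Then $(Pv,\tau_h)=-(v,\dv\tau_h)$, and in the limit $(g,\tau)=-(v_*,\dv\tau)$. So $v_*\in H^1_0(\Om)$ and $g=\na v_*$. The limits are orthonormal, because $B(Pv)\to0$. Weak lower semicontinuity, applied to their linear combinations, gives $\lam_\ell\le\liminf\tilde\lam_\ell$. Together with \eqref{roughbound}, this completes the proof.
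\end{proof}

\section{Numerical Results}
Table \ref{table} evaluates the bounds for the first Laplace eigenvalue of the L-shaped domain $(0,1)^2\setminus[0.5,1]^2$. The discrete eigenvalues are taken from \cite[Section 7.1]{HM}. We use only constants that hold for all triangles: $C_P=1/j_{1,1}$, $\kappa=0.1893$, $\omega=0.149$ and $\gamma^2=1/1620$. The bounds are truncated to three decimals.

As Remark \ref{compare} predicts, $\GLB_1$ is larger than \eqref{CS} in every row. The last column lists the values printed in \cite{HM}. They exceed $\GLB_1$ on the two coarsest meshes, but they rely on the factor $4$ discussed in Remark \ref{factor}.

\begin{table}[h]
\centering
\caption{The first eigenvalue of the L-shaped domain}\label{table}
\begin{tabular}{|c|c|c|c|c|}
\hline
$h^2$&$\lam_{1,\GCR}$&$\GLB_1$&bound \eqref{CS}&printed in \cite{HM}\\ \hline
$1/2$&21.4979&19.149&18.840&19.954\\ \hline
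$1/8$&31.1326&30.663&30.489&30.706\\ \hline
$1/32$&35.9771&35.939&35.910&35.928\\ \hline
$1/128$&37.6910&37.688&37.686&37.687\\ \hline
\end{tabular}
\end{table}

\end{document}
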